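# Sequential motion planning in moduli spaces of curves and its complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the topological complexity of mapping class groups. Let $\Gamma$ be a torsion-free subgroup of finite index in the mapping class group of an orientable surface, closed or punctured, whose moduli space has positive dimension. We prove that $\mathsf{TC}_r(\Gamma)=r\cdot\operatorname{cd}\Gamma$ for every $r\ge2$. In particular, the moduli space of curves of genus $g\ge 2$ with a level $\ell\ge3$ structure has topological complexity $8g-10$. We also treat surfaces with boundary, and we compute the sequential parametrized topological complexity of the bundles which forget marked points. The proof finds a nonzero product of zero-divisors on a fibre power, using a vanishing theorem for stabilisers of multicurves.

## 1. Introduction

A motion planning algorithm on a space $X$ chooses a path joining any two given points. Farber's topological complexity $\mathsf{TC}(X)$ [F1] measures how discontinuous this choice must be. Rudyak's invariants $\mathsf{TC}_r(X)$ [Ru] do the same for paths through $r$ given points. For an aspherical space these numbers depend only on the fundamental group $\Gamma$, and Farber [F2] posed the problem of computing them from $\Gamma$.

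The answer is known for torsion-free hyperbolic groups [Dr, HL] and for pure braid groups [FY, GG]. For full braid groups $\mathsf{TC}_2$ was found in [Bi]. To our knowledge, the problem has remained open for mapping class groups of genus at least two, where the general lower bounds lose a great deal. Consider a closed surface of genus $g$, for which $\operatorname{cd}\Gamma=4g-5$.

- The bound of Farber and Mescher [FMe], in the form given in [EFMO], is $r\cdot\operatorname{cd}\Gamma$ minus the largest dimension of the centraliser of a nontrivial element. The centraliser of a power of a Dehn twist has full dimension, so this gives only $\mathsf{TC}(\Gamma)\ge 4g-5$.
- The bound of Grant, Lupton and Oprea [GLO] cannot exceed $6g-6$ when applied to abelian subgroups, since these have rank at most $3g-3$ [BLM].

In this paper we prove that
$$\mathsf{TC}_r(\Gamma)=r\cdot \operatorname{cd}\Gamma\qquad (r\ge 2)$$
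for all torsion-free subgroups of finite index, in every genus and with any number of punctures, provided the moduli space is not a point (Theorem 6.1).

Our argument resembles in outline the one by which Farber and Paul [FP] computed the sequential parametrized topological complexity of the Fadell–Neuwirth bundle $E\to B$, building on [CFW]. They describe the cohomology of the fibre power $E^r_B$ by fibring it. They then find a nonzero product of classes vanishing on the diagonal, whose length matches the dimension of $E_B^r$ once the symmetries have been split off.

Constant coefficients, which suffice there, are of little use here. For $g\ge 3$ the level subgroups have no rational cohomology in degree one [Hai], so no rational product has the required length. We use instead the canonical zero-divisor of Costa and Farber [CF], and we study the cohomology of the fibre power with coefficients in induced modules. The role of centralisers in such arguments was recognised in [FMe, FGLO, Dr]. The new ingredients are a criterion which allows large centralisers (Theorem 4.2) and a vanishing theorem for stabilisers of multicurves (Proposition 5.3).

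Sections 3 and 4 develop the criterion, and Section 5 verifies its hypotheses. Sections 6 and 7 contain the computations; the planar theorem of [FP] reappears there in genus zero. The last section records the generating functions and a case which we leave open.

## 2. Preliminaries

### Sequential parametrized topological complexity

The sectional category of a fibration is the least $N$ such that its base is covered by $N+1$ open sets admitting sections. Let $p:E\to B$ be a fibration and let $r\ge2$. Write $E^r_B$ for the space of $r$-tuples of points lying in one fibre, and $E^I_B$ for the space of paths lying in one fibre. Following [FP], $\mathsf{TC}_r[p:E\to B]$ is the sectional category of the map $E^I_B\to E^r_B$ which evaluates a path at $r$ fixed times. If $B$ is a point, this is $\mathsf{TC}_r(E)$.

Constant paths give a homotopy equivalence $E\to E^I_B$, under which evaluation becomes the diagonal $E\to E^r_B$. Schwarz's cup-product bound [Sch] therefore takes the following form. This is [FP, Proposition 6.3] with local coefficients.

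**2.1. Lemma.** *If a class $v\in H^1(E^r_B;I)$ vanishes on the diagonal and $v^N\ne0$ in $H^N(E^r_B;I^{\otimes N})$, then $\mathsf{TC}_r[p:E\to B]\ge N$.*

### Aspherical bundles

We say that a fibration $p:E\to B$ of aspherical CW complexes *realises* an epimorphism $G\to Q$ if it induces this map on fundamental groups. Then $E^r_B$ is aspherical, with fundamental group
$$G^r_Q=\{(g_1,\dots,g_r)\in G^r:\ g_1,\dots,g_r\text{ have the same image in }Q\}.$$
The diagonal of $E^r_B$ induces the diagonal homomorphism $\Delta:G\to G^r_Q$. The next bound goes back to Grant [G1, G2].

**2.2. Lemma.** *If $A$ is a central subgroup of $G$, then $\mathsf{TC}_r[p:E\to B]\le\operatorname{cd}\big(G^r_Q/\Delta(A)\big)$.*

*Proof.* The evaluation map is fibre homotopy equivalent to the covering of $E^r_B$ with fibre $G^r_Q/\Delta(G)$. The central subgroup $\Delta(A)$ acts trivially on this set. Hence the covering is pulled back from a classifying space of $G^r_Q/\Delta(A)$. Its sectional category is at most the Lusternik–Schnirelmann category of that space. By the theorems of Eilenberg–Ganea, Stallings and Swan, this category equals the cohomological dimension. ∎

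### Duality groups

A group $\Pi$ of type FP is a *duality group of dimension $d$* if there is a module $\mathfrak D$ with
$$H^i(\Pi;M)\cong H_{d-i}(\Pi;\mathfrak D\otimes M)$$
naturally, for all $i$ and all modules $M$. In that case $\operatorname{cd}\Pi=d$. An extension of duality groups is a duality group, and the dimensions add. Among torsion-free groups, the property and the dimension are commensurability invariants. See [BE] and [Br, Chapter VIII].

In a $\Pi$-CW complex, the stabiliser $\Pi_c$ of a cell $c$ is required to fix $c$ pointwise.

## 3. Cohomology with coefficients in induced modules

**3.1. Definition.** Let $F$ be a subgroup of $\Pi$. Its *codimension* $\operatorname{codim}_\Pi F$ is the largest $c\le\infty$ such that
$$H^i(\Pi;\operatorname{Ind}_F^\Pi M)=0\quad\text{for all }i<c\text{ and all }F\text{-modules }M.$$
Here $\operatorname{Ind}_F^\Pi M=\mathbb Z\Pi\otimes_{\mathbb ZF}M$. Conjugate subgroups have the same codimension.

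**3.2. Lemma.**

(A) *If $F'\subset F$, then $\operatorname{codim}_\Pi F'\ge\operatorname{codim}_\Pi F$.*

(B) *If $F$ has infinite index, then $\operatorname{codim}_\Pi F\ge1$.*

(C) *If $\Pi$ is a duality group of dimension $d$, then $\operatorname{codim}_\Pi 1\ge d$.*

(D) *Let $U$ be a normal subgroup of $\Pi$ of type $FP_\infty$, and let $\bar F$ be the image of $F$ in $\bar\Pi=\Pi/U$. Then*
$$\operatorname{codim}_\Pi F\ \ge\ \operatorname{codim}_{\bar\Pi}\bar F+\operatorname{codim}_U(F\cap U).$$

*Proof.* Statement (A) follows by induction in stages. For (B), an invariant element of $\operatorname{Ind}_F^\Pi M$ has finite invariant support in $\Pi/F$, so it is zero. For (C), duality and Shapiro's lemma give $H^i(\Pi;\operatorname{Ind}_1^\Pi M)\cong H_{d-i}(1;\mathfrak D\otimes M)$.

For (D), put $M^+=\operatorname{Ind}_F^{FU}M$. As a $U$-module this is $\operatorname{Ind}_{F\cap U}^UM$. The module $\operatorname{Ind}_F^\Pi M$ is the direct sum of the $U$-submodules $gM^+$, where $g$ runs over $\Pi/FU=\bar\Pi/\bar F$. Since $H^*(U;-)$ commutes with direct sums, the Hochschild–Serre spectral sequence has
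$$E_2^{i,j}=H^i\big(\bar\Pi;\operatorname{Ind}_{\bar F}^{\bar\Pi}H^j(U;M^+)\big).$$
This group is zero if $i<\operatorname{codim}_{\bar\Pi}\bar F$ or $j<\operatorname{codim}_U(F\cap U)$. ∎

Statement (D) will do the work which the Leray–Hirsch theorem does in [FP]. The following lemma will be used to show that a product is nonzero.

**3.3. Lemma.** *Let $\Pi$ be of type $FP_\infty$, and let $R_*$ be a projective resolution of $\mathbb Z$ over $\mathbb Z\Pi$. Let $Y$ be a finite-dimensional $\Pi$-CW complex such that*
$$\operatorname{codim}_\Pi\Pi_c>\dim c\quad\text{for every cell }c.$$
*Then there is no augmentation-preserving chain map of $\Pi$-modules $R_*\to C_*(Y)$.*

*Proof.* The module $C_j(Y)$ is a direct sum of modules $\operatorname{Ind}_{\Pi_c}^\Pi\mathbb Z$ with $\dim c=j$. Hence $H^j(\Pi;C_j(Y))=0$ for every $j$.

Suppose that $f$ is such a chain map and that $f_i=0$ for $i>j$. This holds initially with $j=\dim Y$. Then $f_j\partial=\partial f_{j+1}=0$, so $f_j$ is a cocycle with values in $C_j(Y)$.

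If $j>0$, write $f_j=h\partial$ with $h:R_{j-1}\to C_j(Y)$. Replacing $f_j$ by $0$ and $f_{j-1}$ by $f_{j-1}-\partial h$ gives another augmentation-preserving chain map. Repeating this step, we reach $j=0$. Then $f_0\in H^0(\Pi;C_0(Y))=0$, which is incompatible with preserving the augmentation. ∎

## 4. Upper and lower bounds on fibre powers

**4.1. Definition.** A finite-dimensional $\Gamma$-CW complex $D$ is *admissible* if it has the following two properties.

(D1) Every cell $s$ satisfies $\operatorname{codim}_\Gamma\Gamma_s>\dim s$.

(D2) If $C$ and $L$ are nontrivial subgroups of $\Gamma$ which commute elementwise, then the fixed set $D^C$ has an $L$-equivariant contraction to a point.

The goal of this section is the following criterion.

**4.2. Theorem.** *Let $\Gamma$ be a duality group of dimension $d$ which has an admissible complex $D$. Let $K\ne1$ be a normal subgroup of $\Gamma$ which is a duality group of dimension $k$, and put $Q=\Gamma/K$. Let $G\to\Gamma$ be a central extension with kernel $A\cong\mathbb Z^b$, where $b\ge0$. If $p:E\to B$ realises $G\to Q$, then for every $r\ge2$*
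$$\mathsf{TC}_r[p:E\to B]=d+(r-1)(k+b).$$

Throughout the section we write
$$N=d+(r-1)(k+b),\qquad P=\Gamma^r_Q,\qquad \tilde P=G^r_Q.$$
Let $\tilde K$ be the preimage of $K$ in $G$. It is a duality group of dimension $k+b$. Projection to the first coordinate gives extensions
$$1\to K^{r-1}\to P\to\Gamma\to1,\qquad 1\to\tilde K^{r-1}\to\tilde P\to G\to1.\tag{1}$$
In particular, $P$ and $\tilde P$ are duality groups. Note also that $k\ge1$. We begin with the upper bound.

**4.3. Proposition.** *One has $\mathsf{TC}_r[p:E\to B]\le N$.*

*Proof.* By (1), the group $\tilde P/\Delta(A)$ is an extension of $\Gamma$ by $\tilde K^{r-1}$. Its cohomological dimension is therefore at most $N$, and Lemma 2.2 applies. ∎

For the lower bound we construct a $P$-complex $W$. Put $\Omega=P/\Delta(\Gamma)$. Each point of $\Omega$ has a unique representative $(1,k_2,\dots,k_r)$ with $k_i\in K$, and $\Delta(\Gamma)$ acts on these representatives by conjugation. For $\omega\in\Omega$ with this representative, let
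$$D_\omega=\{(x,k_2x,\dots,k_rx):x\in D\}\subset D^r.$$
This is a copy of $D$. Let $Z=\bigcup_\omega D_\omega$, with the quotient topology from $\Omega\times D$. The group $P$ acts coordinatewise, and $gD_\omega=D_{g\omega}$.

Stabilisers fix the cells of $D$ pointwise. Consequently two open cells of $D_\omega$ and $D_{\omega'}$ which meet must coincide, and so $Z$ is a $P$-CW complex. Each of its cells is a translate of the diagonal copy of a cell of $D$.

Let $W$ be obtained from $Z$ by attaching a separate cone on $D_\omega$ for each $\omega\in\Omega$. The cone on an empty set is understood to be a point.

**4.4. Lemma.** *Every cell $c$ of $W$ satisfies $\operatorname{codim}_PP_c>\dim c$.*

*Proof.* We apply Lemma 3.2(D) to the first extension in (1). Up to translation there are three kinds of cells.

1. The diagonal copy of a cell $s$ of $D$. Its stabiliser projects into $\Gamma_s$. By (D1) and Lemma 3.2(A), the codimension exceeds $\dim s$.
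2. The cone on such a cell, with apex the base point of $\Omega$. It has dimension $\dim s+1$. Its stabiliser is $\Delta(\Gamma_s)$, which meets $K^{r-1}$ trivially. By (D1) and Lemma 3.2(C), the codimension is at least $\dim s+1+(r-1)k$.
3. The apex itself. Its stabiliser is $\Delta(\Gamma)$, of codimension at least $(r-1)k\ge1$. ∎

Let $F$ be a nontrivial subgroup of $P$ which fixes a point of $\Omega$. Define $W_F\subset W^F$ to be the union, over all $\omega\in\Omega^F$, of the cones on $(D_\omega)^F$ with apex $\omega$. These subcomplexes satisfy
$$W_{gFg^{-1}}=gW_F,\qquad W_{F'}\subset W_F\ \text{ if }\ F\subset F'.\tag{2}$$

**4.5. Lemma.** *The complex $W_F$ is contractible.*

*Proof.* After conjugation we may assume that $F=\Delta(C)$, where $1\ne C\subset\Gamma$. Let $L$ be the centraliser of $C$ in $K$. Then $\Omega^F=L^{r-1}$. If $L=1$, the complex $W_F$ is a single cone.

Suppose that $L\ne1$. By (D2) there is an $L$-equivariant contraction $h_t$ of $D^C$. Applying $h_t$ in each coordinate contracts the complex
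$$Z_F=\{(x,l_2x,\dots,l_rx):x\in D^C,\ l_i\in L\}$$
within itself. Now $W_F$ is obtained from $Z_F$ by attaching cones along copies of the contractible complex $D^C$. Hence it is contractible too. ∎

Put $\tilde\Omega=\tilde P/\Delta(G)$, and let $v\in H^1(\tilde P;I)=H^1(E^r_B;I)$ be the class of the augmentation sequence
$$0\to I\to\mathbb Z\tilde\Omega\to\mathbb Z\to0.$$
This sequence splits over $\Delta(G)$, so $v$ vanishes on the diagonal. By Lemma 2.1, the next statement completes the proof of Theorem 4.2.

**4.6. Proposition.** *The power $v^N$ is nonzero.*

*Proof.* Let $J$ be the join of $N$ copies of the discrete set $\tilde\Omega$. It is a $\tilde P$-CW complex of dimension $N-1$. Its augmented chain complex is the $N$-th tensor power of $\mathbb Z\tilde\Omega\to\mathbb Z$. Thus the exact sequence
$$0\to I^{\otimes N}\to C_{N-1}(J)\to\dots\to C_0(J)\to\mathbb Z\to0$$
represents $\pm v^N$.

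Suppose that $v^N=0$. Then a projective resolution $R_*$ of $\mathbb Z$ over $\mathbb Z\tilde P$ admits an augmentation-preserving chain map to $C_*(J)$. We shall map $J$ to a complex satisfying the hypothesis of Lemma 3.3.

The stabiliser of any cell of $J$ contains $\Delta(A)$ and lies in a conjugate of $\Delta(G)$. Let $J'$ be the subcomplex of cells whose stabiliser is strictly larger than $\Delta(A)$. The kernel of $\Delta(G)\to P$ is $\Delta(A)$. So for a cell $c$ of $J'$, the image $F_c\subset P$ of its stabiliser is nontrivial and fixes a point of $\Omega$.

Let $\tilde P$ act on $W$ through $P$. We construct an equivariant cellular map $\varphi:J'\to W$ with $\varphi(c)\subset W_{F_c}$, by induction on skeleta. Choose one cell $c$ in an orbit. The stabilisers of its faces contain that of $c$, so by (2) its boundary is already mapped into $W_{F_c}$. Lemma 4.5 gives a cellular extension over $c$ with values in $W_{F_c}$. This subcomplex is fixed by the stabiliser of $c$, so the map extends equivariantly over the orbit.

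Let $Y=W\cup_\varphi J$. Its cells are those of $W$ and those of $J$ outside $J'$.

For a cell of $W$, the codimension of its stabiliser in $\tilde P$ exceeds its dimension. This follows from Lemma 4.4 and from Lemma 3.2(D), applied to the epimorphism $\tilde P\to P$ with kernel $A^r$.

The remaining cells have dimension at most $N-1$ and stabiliser $\Delta(A)$. Applying Lemma 3.2(D) to the second extension in (1), and then to $G\to\Gamma$, we find
$$\operatorname{codim}_{\tilde P}\Delta(A)\ \ge\ \operatorname{codim}_GA+(r-1)(k+b)\ \ge\ d+(r-1)(k+b)=N.$$

Thus $Y$ satisfies the hypothesis of Lemma 3.3. But the composite $R_*\to C_*(J)\to C_*(Y)$ preserves the augmentation, which is a contradiction. ∎

## 5. Stabilisers of multicurves

Let $S=S_{g,m}$ be the orientable surface of genus $g$ with $m$ punctures, and assume that
$$\xi=3g-3+m\ge1.$$
Let $\Gamma$ be a torsion-free subgroup of finite index in the group $\operatorname{Mod}(S)$ of orientation-preserving mapping classes.

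A *curve* is an isotopy class of essential, nonperipheral simple closed curves. A *multicurve* is a nonempty set of pairwise disjoint curves. The multicurves are the simplices of the curve complex $\mathcal C$, which has dimension $\xi-1$. For $\xi=1$ this complex is discrete.

For a set $X$ of curves, let $X^\perp$ be the set of curves having geometric intersection number zero with every member of $X$. We say that $X$ *fills* if $X^\perp=\emptyset$. Put
$$d(g,m)=\begin{cases}m-3,&g=0,\\4g-5,&g\ge2,\ m=0,\\4g-4+m,&g\ge1,\ m\ge1,\end{cases}$$
and write $d=d(g,m)$. We need three classical results.

**(M1)** (Harer [Har].) The complex $\mathcal C$ is homotopy equivalent to a wedge of spheres of dimension $e=2\xi-d-1$. The group $\Gamma$ is a duality group of dimension $d$, with dualising module $\mathrm{St}=\tilde H_e(\mathcal C)$.

**(M2)** A mapping class which preserves a finite filling set of curves has finite order. See [FM].

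**(M3)** An element of infinite order either preserves a multicurve or is pseudo-Anosov, and not both [FM]. Call the unordered pair of invariant projective measured foliations of a pseudo-Anosov element its *axis*. The stabiliser of the axis contains the cyclic group generated by the element with finite index [Mc, Iv]. The group $\Gamma$ is not virtually cyclic.

The following description of the boundary of a filled subsurface is standard; compare [BLM, Iv].

**5.1. Lemma.** *Let $X$ be a nonempty set of curves, no finite subset of which fills. Then $\partial X=X^\perp\cap X^{\perp\perp}$ is a multicurve.*

*Proof.* The curves of $\partial X$ are pairwise disjoint by definition, so we only need to find one. The subsurfaces filled by finite subsets of $X$ increase with the subset, and increasing chains of essential subsurfaces stabilise up to isotopy. Hence $X^\perp=X_0^\perp$ for some finite nonempty $X_0\subset X$.

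Represent $X_0$ by geodesics, and let $U$ be a regular neighbourhood of their union. Every curve of $X^\perp$ can be isotoped off $U$. If all boundary components of $U$ were inessential or peripheral, the complement of $U$ would consist of discs and once-punctured discs, and $X_0$ would fill. So some boundary component of $U$ is a curve. It belongs to both $X^\perp$ and $X^{\perp\perp}$. ∎

For a multicurve $\sigma$, let $\mathcal N_\sigma\subset\mathcal C$ be the subcomplex of those multicurves $\tau$ for which $\sigma\cup\tau$ does not fill.

**5.2. Lemma.** *The complex $\mathcal N_\sigma$ is contractible.*

*Proof.* Let $\mathcal L$ be the complex of multicurves contained in $\sigma^\perp$. It is a cone, with any component of $\sigma$ as apex. Regard $\mathcal L$ and $\mathcal N_\sigma$ as posets of simplices, and consider
$$\mathcal R=\{(\rho,\tau)\in\mathcal L\times\mathcal N_\sigma:\ \tau\subset\rho^\perp\}.$$
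This subset is closed under passing to smaller elements. If all fibres of both projections of such a subset are contractible, then the two posets are homotopy equivalent [Q, §1].

The fibre over $\rho$ consists of all multicurves $\tau\subset\rho^\perp$. Indeed, each of these lies in $\mathcal N_\sigma$, because $\rho\subset(\sigma\cup\tau)^\perp$. This fibre is a cone with any component of $\rho$ as apex.

The fibre over $\tau$ consists of all multicurves in $(\sigma\cup\tau)^\perp$. By Lemma 5.1 it is a cone with any component of $\partial(\sigma\cup\tau)$ as apex. Therefore $\mathcal N_\sigma\simeq\mathcal L$. ∎

We can now prove the vanishing theorem. Its proof is reminiscent of the Solomon–Tits description of the Steinberg module of a building as a free module over a unipotent subgroup.

**5.3. Proposition.** *If a subgroup $F\subset\Gamma$ preserves a multicurve $\sigma$, then $\operatorname{codim}_\Gamma F\ge\xi$.*

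*Proof.* Let $M$ be an $F$-module. By (M1) and Shapiro's lemma,
$$H^i(\Gamma;\operatorname{Ind}_F^\Gamma M)\cong H_{d-i}(F;\mathrm{St}\otimes M).\tag{3}$$

Consider the complex of $F$-modules $T_*=C_*(\mathcal C,\mathcal N_\sigma)$. By Lemma 5.2, its only homology group is $\mathrm{St}$, in degree $e$. This group is free abelian, so the only homology group of $T_*\otimes M$ is $\mathrm{St}\otimes M$, in degree $e$.

If a simplex $\tau$ lies outside $\mathcal N_\sigma$, then $\sigma\cup\tau$ fills. By (M2), its stabiliser in the torsion-free group $F$ is trivial. Hence each $T_j$ is a free $\mathbb ZF$-module, and $T_j\otimes M$ has no higher $F$-homology. The hyperhomology spectral sequences give
$$H_{d-i}(F;\mathrm{St}\otimes M)\cong H_{d-i+e}\big((T_*\otimes M)_F\big).$$
We have $d-i+e=2\xi-1-i$, while $T_j=0$ for $j>\xi-1$. So the group (3) vanishes for $i<\xi$. ∎

Let $\mathcal A$ be the set of axes of pseudo-Anosov elements of $\Gamma$, regarded as a discrete space. Let $D$ be the disjoint union of $\mathcal A$ and the barycentric subdivision of $\mathcal C$. It is a $\Gamma$-CW complex.

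**5.4. Proposition.** *The complex $D$ is admissible.*

*Proof.* The stabiliser in $\Gamma$ of an axis is torsion-free and virtually cyclic by (M3), so it is infinite cyclic. All its nontrivial elements are pseudo-Anosov with that axis.

We check (D1). The stabiliser of an axis has infinite index, so Lemma 3.2(B) applies. Every other cell has dimension at most $\xi-1$, and its stabiliser preserves a multicurve. Here Proposition 5.3 applies.

For (D2) we first recall the canonical reduction system of [BLM, Iv]. Let $H\ne1$ be a subgroup of $\Gamma$ preserving some multicurve, and let $X$ be the union of all $H$-invariant multicurves. Choose $1\ne h\in H$. Every finite subset of $X$ is fixed by a nontrivial power of $h$, so by (M2) it does not fill. By Lemma 5.1, $\kappa(H)=\partial X$ is a multicurve. It is invariant under the normaliser of $H$, and its union with any $H$-invariant multicurve is again a multicurve.

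Now let $C$ and $L$ be nontrivial commuting subgroups, and choose $1\ne l\in L$.

Suppose that $l$ is pseudo-Anosov. Then $C$ fixes its axis, so the nontrivial elements of $C$ are pseudo-Anosov with this axis. Consequently $D^C$ is a single point, and (D2) holds.

Otherwise $l$ preserves a multicurve, and $C$ preserves $\kappa(\langle l\rangle)$. Then $C$ contains no pseudo-Anosov element and fixes no axis, so $D^C=\mathcal C^C$. Let $x_0$ be the barycentre of $\kappa(C)$. It is fixed by both $C$ and $L$. The support of any point $x\in\mathcal C^C$ is a $C$-invariant multicurve, so $x$ and $x_0$ lie in a common simplex of $\mathcal C$. The homotopy $(1-t)x+tx_0$ is the required $L$-equivariant contraction. ∎

## 6. Topological complexity of mapping class groups; surfaces without boundary

Our main result is the following.

**6.1. Theorem.** *Suppose that $3g-3+m\ge1$, and let $\Gamma$ be a torsion-free subgroup of finite index in $\operatorname{Mod}(S_{g,m})$. Then for every $r\ge2$*
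$$\mathsf{TC}_r(\Gamma)=r\cdot d(g,m).$$

*Proof.* By (M1) and Proposition 5.4, we may apply Theorem 4.2 with $G=K=\Gamma$ and $b=0$, taking $B$ to be a point. ∎

**6.2. Example.** For $g\ge2$ and $\ell\ge3$, the kernel of $\operatorname{Mod}(S_{g,0})\to\operatorname{Sp}_{2g}(\mathbb Z/\ell)$ is torsion-free. The moduli space $\mathcal M_g[\ell]$ of curves with level $\ell$ structure is a classifying space for it. Hence
$$\mathsf{TC}_r(\mathcal M_g[\ell])=r(4g-5),\qquad \mathsf{TC}(\mathcal M_g[\ell])=8g-10.$$
The same values hold for every connected finite covering of $\mathcal M_g[\ell]$.

Next we consider $n\ge1$ robots moving on a Riemann surface with $m$ point obstacles. Both the surface and the obstacles are part of the input of the algorithm. Assume that $2g-2+m>0$. Let $Q$ be a torsion-free subgroup of finite index in $\operatorname{Mod}(S_{g,m})$, and let $B$ be the quotient of Teichmüller space by $Q$. Let $p:E\to B$ be the bundle whose fibre over a punctured surface is its space of configurations of $n$ distinct points. The configurations may be taken ordered or unordered.

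**6.3. Theorem.** *In both cases, for every $r\ge2$,*
$$\mathsf{TC}_r[p:E\to B]=\begin{cases}rn+d(g,m),&m\ge1,\\ r(n+1)+4g-5,&m=0.\end{cases}$$

*Proof.* Let $K$ be the fundamental group of the fibre. In the ordered case, the Fadell–Neuwirth fibrations express $K$ as an iterated extension of $n$ groups. These are finitely generated nontrivial free groups, except that one is a closed surface group when $m=0$. Hence the fibre is aspherical, and $K$ is a duality group of dimension $k=n$ for $m\ge1$ and $k=n+1$ for $m=0$. The unordered configuration space is a manifold finitely covered by the ordered one, so the same conclusions hold for it.

The space $E$ is aspherical. By the Birman exact sequence [FM], its fundamental group $\Gamma$ has finite index in $\operatorname{Mod}(S_{g,m+n})$. As an extension of $Q$ by $K$, it is torsion-free and has dimension $d(g,m)+k$. Proposition 5.4 and Theorem 4.2, with $b=0$, give the value $d(g,m)+rk$. ∎

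**6.4. Remark.** Take $g=0$ with $m+1$ punctures, where $m\ge2$, and let $Q$ be the pure mapping class group. For ordered configurations, $p$ is the planar Fadell–Neuwirth bundle with $m$ obstacles, divided by the complex affine group. Theorem 6.3 gives $rn+m-2$, in agreement with [FP, Theorem 9.2]. It also shows that the value is unchanged when the robots are indistinguishable. For the universal curve over $\mathcal M_g[\ell]$ we obtain $2r+4g-5$.

## 7. Topological complexity of mapping class groups; surfaces with boundary

Let $S^b_{g,m}$ have genus $g$, $m$ punctures and $b\ge1$ boundary components, where $3g-3+m+b\ge1$. Mapping classes fix the boundary pointwise. Capping the boundary with punctured discs gives a homomorphism
$$\operatorname{Mod}(S^b_{g,m})\to\operatorname{Mod}(S_{g,m+b}).$$
Its image has finite index. Its kernel is the central subgroup $\mathbb Z^b$ generated by the boundary twists [FM]. These twists lower the complexity below the dimensional bound.

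**7.1. Theorem.** *Let $G$ be a subgroup of finite index in $\operatorname{Mod}(S^b_{g,m})$ whose image $\Gamma$ in $\operatorname{Mod}(S_{g,m+b})$ is torsion-free. Then for every $r\ge2$*
$$\mathsf{TC}_r(G)=r\cdot d(g,m+b)+(r-1)b=r\cdot\operatorname{cd}G-b.$$

*Proof.* The kernel of $G\to\Gamma$ is central and has finite index in $\mathbb Z^b$. Apply Proposition 5.4 and Theorem 4.2 with $K=\Gamma$. ∎

**7.2. Example.** A nontrivial automorphism of finite order of a closed Riemann surface of genus $g$ has at most $2g+2$ fixed points. So for $b>2g+2$ the theorem applies to the whole group $\operatorname{Mod}(S^b_{g,m})$. It also applies to the pure braid group on $n\ge3$ strands, where it recovers the value $r(n-1)-1$ of [FY, GG].

## 8. Generating functions and a remaining question

**8.1.** The $\mathsf{TC}$-generating function of a space is the series $\mathcal F(t)=\sum_{r\ge1}\mathsf{TC}_{r+1}\,t^r$; see [FO]. For the groups of Theorems 6.1 and 7.1, put $d=d(g,m+b)$, with $b=0$ in the first case. Then
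$$\mathcal F(t)=\frac{d+b}{(1-t)^2}-\frac{b}{1-t}-d.$$
The coefficient of the double pole is the cohomological dimension of the group. The simple pole records the number of boundary components.

**8.2.** Theorem 6.1 covers every finite-index subgroup of $\operatorname{Mod}(S_{g,m})$ with finite topological complexity, since torsion makes the complexity infinite. Theorem 7.1 is less complete. The group $\operatorname{Mod}(S^b_{g,m})$ is always torsion-free, but its quotient by the boundary twists may have torsion, and our proof does not then apply. In particular, we leave the following question open.

*Does the formula $\mathsf{TC}_r=r(4g-2)-1$ hold for the whole group $\operatorname{Mod}(S^1_{g,0})$ when $g\ge2$, or can the roots of the boundary twist change the answer?*

## References

[BE] R. Bieri, B. Eckmann, *Groups with homological duality generalizing Poincaré duality*, Invent. Math. 20 (1973).

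[Bi] A. Bianchi, *An upper bound on the topological complexity of discriminantal varieties*, Homology Homotopy Appl. 24 (2022).

[BLM] J. Birman, A. Lubotzky, J. McCarthy, *Abelian and solvable subgroups of the mapping class groups*, Duke Math. J. 50 (1983).

[Br] K. Brown, *Cohomology of Groups*, Springer, 1982.

[CF] A. Costa, M. Farber, *Motion planning in spaces with small fundamental groups*, Commun. Contemp. Math. 12 (2010).

[CFW] D. Cohen, M. Farber, S. Weinberger, *Topology of parametrized motion planning algorithms*, SIAM J. Appl. Algebra Geom. 5 (2021).

[Dr] A. Dranishnikov, *On topological complexity of hyperbolic groups*, Proc. Amer. Math. Soc. 148 (2020).

[EFMO] A. Espinosa Baro, M. Farber, S. Mescher, J. Oprea, *Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions*, Math. Ann. 391 (2025).

[F1] M. Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. 29 (2003).

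[F2] M. Farber, *Topology of robot motion planning*, in: Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006.

[FGLO] M. Farber, M. Grant, G. Lupton, J. Oprea, *Bredon cohomology and robot motion planning*, Algebr. Geom. Topol. 19 (2019).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FMe] M. Farber, S. Mescher, *On the topological complexity of aspherical spaces*, J. Topol. Anal. 12 (2020).

[FO] M. Farber, J. Oprea, *Higher topological complexity of aspherical spaces*, Topology Appl. 258 (2019).

[FP] M. Farber, A. K. Paul, *Sequential parametrized motion planning and its complexity*, Topology Appl. 321 (2022).

[FY] M. Farber, S. Yuzvinsky, *Topological robotics: subspace arrangements and collision free motion planning*, Amer. Math. Soc. Transl. 212 (2004).

[G1] M. Grant, *Topological complexity, fibrations and symmetry*, Topology Appl. 159 (2012).

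[G2] M. Grant, *Parametrised topological complexity of group epimorphisms*, Topol. Methods Nonlinear Anal. 60 (2022).

[GG] J. González, M. Grant, *Sequential motion planning of non-colliding particles in Euclidean spaces*, Proc. Amer. Math. Soc. 143 (2015).

[GLO] M. Grant, G. Lupton, J. Oprea, *New lower bounds for the topological complexity of aspherical spaces*, Topology Appl. 189 (2015).

[Hai] R. Hain, *Torelli groups and geometry of moduli spaces of curves*, in: Current Topics in Complex Algebraic Geometry, MSRI Publ. 28, 1995.

[Har] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

[HL] S. Hughes, K. Li, *Higher topological complexity of hyperbolic groups*, J. Appl. Comput. Topol. 6 (2022).

[Iv] N. Ivanov, *Subgroups of Teichmüller Modular Groups*, Amer. Math. Soc., 1992.

[Mc] J. McCarthy, *Normalizers and centralizers of pseudo-Anosov mapping classes*, preprint, 1982.

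[Q] D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978).

[Ru] Yu. Rudyak, *On higher analogs of topological complexity*, Topology Appl. 157 (2010).

[Sch] A. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. 55 (1966).
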